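\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\title{Doubly robust estimation for cluster-randomized trials with cluster-specific informative censoring: a sharp threshold for cluster size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In cluster-randomized trials (CRTs) with survival outcomes, unmeasured features of a cluster can affect both prognosis and dropout. Estimators that pool clusters are then inconsistent, and the theory of covariate-adjusted two-stage estimators asks for cluster sizes much larger than the number of clusters $M$. In this article, we determine how large the clusters need to be. Each cluster has its own baseline hazards for the event and for censoring, the two may be arbitrarily dependent, and participants remain at risk at the horizon with probability at least $\eps$. The critical cluster size is $\log M/\{2I(\eps)\}$, for a constant $I(\eps)$ that equals $\log\{(1+\sqrt\eps)/(1-\sqrt\eps)\}$ when $\eps\ge1/4$. Above this size, a new doubly robust estimator of effects on the survival probability and the restricted mean survival time is first-order equivalent to an oracle that knows every cluster's survival curve, provided that one of two stratified Cox models is correct. Below this size, no estimator is root-$M$ consistent. Without covariates, we also find the exact length of the largest identified interval at every cluster size, and minimax rates that cover unbounded frailties.
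\end{abstract}

\noindent\textbf{Keywords:} Cluster randomized trial; informative censoring; double robustness; frailty; incidental parameters; minimax estimation

\section{Introduction}

Cluster-randomized trials (CRTs) assign treatment to practices, hospitals or communities, and many follow participants for a time-to-event outcome. The estimand in such a trial may weight either clusters or participants equally \citep{kahan}. \citet{fang} defined both versions for the survival probability and the restricted mean survival time (RMST), and gave doubly robust estimators. These estimators, and later extensions \citep{fang26}, assume that measured baseline covariates explain all dependence between event and censoring times. In a frailty model, this amounts to taking the event frailty independent of the censoring frailty. The assumption is hard to defend when a well-run practice both prevents events and retains its patients.

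Two remedies are available. The first models the latent cluster effects jointly \citep{huang,yuan} and relies on that model. The second is the two-stage analysis, which estimates survival within each cluster and then compares arms \citep{hayes,balzer}. \citet{fang} single out cluster-specific missingness as a feature that this second approach handles. Its cost is cluster size: with $M$ clusters of size $N$, the theory of \citet{balzer} asks that $N/M\to\infty$. Without covariates, the exponential bound on the Kaplan--Meier bias \citep{gill,stute} shows that a multiple of $\log M$ is enough. To our knowledge, it has not been known whether this remains true under covariate-dependent censoring, where $M$ estimated baseline hazards create an incidental parameter problem. Nor has it been known how small the clusters can be before every method fails.

We answer both questions. Our main result, Theorem~\ref{thm:main}, gives the critical cluster size together with its leading constant. Above it, a doubly robust estimator permits ordinary cluster-level inference with no model for the frailties. Below it, root-$M$ estimation is impossible even without covariates. Covariate adjustment and double robustness therefore do not raise the threshold. The average of cluster-specific Kaplan--Meier estimators does not attain the threshold; at $\eps=1/4$ it needs clusters about $3.8$ times as large. Theorems~\ref{thm:exact} and~\ref{thm:tail} give non-asymptotic results without covariates, including the exact extent of non-identification.

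Several of our tools come from other problems. The estimator starts from augmented inverse probability weighting \citep{robins,bai} and the product-limit construction of \citet{aalen}. Chebyshev polynomials and moment matching are established devices in functional estimation \citep{wuyang}, and one lower bound follows the duality argument of \citet{polyanskiy}. In panel data and stratified treatment effect problems, \citet{cfhn}, \citet{davezies} and \citet{lee} bound average effects from a few observations per unit, and \citet{beyhum} give bias corrections of unbounded order. Here each cluster contributes two unknown hazard functions and an unknown covariate distribution. The main new step is a sampling identity for divided differences (Lemma~\ref{lem:dd}), which reduces the bias of a matrix product-limit statistic to a single polynomial in one variable.

Section~\ref{sec:model} sets out the model and estimands. Section~\ref{sec:est} constructs the estimator and bounds its error within a cluster. Section~\ref{sec:main} states the threshold and the minimax results, and Section~\ref{sec:disc} discusses their scope. All proofs are in the appendices.

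\section{Formalizing the estimands under cluster-specific censoring}\label{sec:model}

We consider $M$ clusters followed up to a horizon $\tau$. Cluster $i$ has size $N_i$, cluster-level covariates $W_i$ and treatment $A_i\in\{0,1\}$. Its participant $j$ has covariates $X_{ij}$, event time $T_{ij}$ and censoring time $C_{ij}$. We observe $O_{ij}=(X_{ij},U_{ij},\Delta_{ij})$, where $U_{ij}=\min(T_{ij},C_{ij},\tau)$ and $\Delta_{ij}=\ind\{T_{ij}\le\min(C_{ij},\tau)\}$. Everything unmeasured about the cluster is represented by two latent distributions $P_i^{(0)},P_i^{(1)}$ for $(X,T,C)$, one for each treatment.

\begin{assumption}[Hierarchical sampling and cluster randomization]\label{a1}
The tuples $(N_i,W_i,P_i^{(0)},P_i^{(1)})$ are i.i.d. The $A_i$ are i.i.d.\ and independent of them, with $\Pr(A_i=a)=\pi^{(a)}\in(0,1)$. Given all these variables, the $(X_{ij},T_{ij},C_{ij})$ are independent draws from $P_i^{(A_i)}$.
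\end{assumption}

\begin{assumption}[Cluster-specific censoring]\label{a2}
Under $P_i^{(a)}$, $T$ and $C$ are independent given $X$. They have conditional hazards $\lambda_i^{(a)}(s\mid x)$ and $\gamma_i^{(a)}(s\mid x)$ that are integrable on $[0,\tau]$.
\end{assumption}

\begin{assumption}[Follow-up]\label{a3}
The at-risk function $H_i^{(a)}(s)=P_i^{(a)}(U\ge s)$ satisfies $H_i^{(a)}(\tau)\ge\eps$ almost surely, for a constant $\eps\in(0,1)$.
\end{assumption}

No restriction is placed on how the two hazards, the covariate distribution and the cluster size vary together across clusters. Assumption~\ref{a3} is positivity within each cluster, and is relaxed in Section~\ref{sec:tail}.

Let $S_i^{(a)}(t)=P_i^{(a)}(T\ge t)$, and let $\omega$ be a fixed probability measure on $(0,\tau]$. Define
\[
\theta_i^{(a)}=\int S_i^{(a)}(t)\,\omega(dt),\qquad
\Theta^{(a)}=\frac{E\{w_i\theta_i^{(a)}\}}{E(w_i)},\qquad \psi=\Theta^{(1)}-\Theta^{(0)}.
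\]
A point mass $\omega$ gives a survival probability, and the uniform distribution gives the RMST divided by $\tau$. Taking $w_i=1$ or $w_i\propto N_i$ gives the cluster-level and individual-level estimands of \citet{fang}.

A simple submodel shows why pooling fails, and it will also supply our lower bounds. Fix $0<t_1<t_2\le\tau$ with $\omega([t_2,\tau])>0$. In an \emph{early-dropout cluster} with parameters $(p,F)$, there are no covariates. With probability $1-p$ the time $C$ is uniform on $(0,t_1)$, and otherwise $C>\tau$. Independently, with probability $F$ the time $T$ is uniform on $(t_1,t_2)$, and otherwise $T>\tau$. Then $H(\tau)=p(1-F)$, and $\theta=1-c_\omega F$ for a constant $c_\omega>0$. When $(p,F)$ varies across clusters of equal size, the pooled Kaplan--Meier estimator at $\tau$ converges to $1-E(pF)/E(p)$ instead of $1-E(F)$. The same holds for the augmented estimator with marginally fitted censoring and outcome distributions. This error does not decrease with cluster size.

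\section{A doubly robust estimator under cluster-specific censoring}\label{sec:est}

\subsection{Constructing the estimator}

In each arm we use two working models,
\[
\text{(T)}\quad \lambda_i^{(a)}(s\mid x)=\lambda_{0i}^{(a)}(s)\,q_0^{(a)}(s,x),\qquad\qquad
\text{(C)}\quad \gamma_i^{(a)}(s\mid x)=\gamma_{0i}^{(a)}(s)\,r_0^{(a)}(s,x).
\]
The baseline hazards are arbitrary and cluster-specific. The relative risks $q_0,r_0$ are shared across clusters and take values in $[1/\kappa,\kappa]$, for a constant $\kappa\ge1$. Both models hold trivially when there are no covariates.

Consider one cluster with $n+1\ge2$ participants, drop the indices $i$ and $a$, and let $q,r$ be working relative risks with values in $[1/\kappa,\kappa]$. Fix a time $t\le\tau$ and a participant $j$. For each $l\ne j$ with $U_l<t$, let $k_l=\#\{l'\ne j:U_{l'}\ge U_l\}$ and
\[
a_{jl}=(1-\Delta_l)\frac{r(U_l,X_j)}{r(U_l,X_l)}\begin{pmatrix}1&0\\-1&0\end{pmatrix}
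+\Delta_l\frac{q(U_l,X_j)}{q(U_l,X_l)}\begin{pmatrix}0&0\\0&-1\end{pmatrix},
\qquad J_j=\begin{pmatrix}0&0\\1-\Delta_j&1\end{pmatrix}.
\]
Start from the vector $(1,0)^\top$ and pass through the exit times before $t$ in increasing order. At $U_l$, multiply on the left by $\mathrm{Id}+a_{jl}/(k_l-z)$. At $U_j$, multiply by $J_j$. Let $D_j(z)$ be the sum of the two coordinates of the final vector.

At $z=0$, the first coordinate is an inverse probability of censoring weight, and the second is the augmentation term. Both are built from the other members of the cluster. Unlike the Breslow estimator, this construction reweights the participant who exits and leaves the risk set unweighted. That choice keeps the bias exponentially small in $n$ even when one working model is wrong.

The counts $k_l$ are distinct, so $D_j$ is a rational function with simple poles:
\[
D_j(z)=D_j(\infty)+\sum_{k=1}^n\frac{c_{jk}}{k-z}.
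\]
If $k=k_l$, the coefficient $c_{jk}$ is found by running the recursion at $z=k$ with the singular factor replaced by $a_{jl}$. Otherwise $c_{jk}=0$. Given weights $b=(b_0,\dots,b_n)$ with $b_0=1$, we estimate the cluster's $\theta$ by
\begin{equation}\label{eq:est}
\widehat\theta=\int\frac1{n+1}\sum_{j=1}^{n+1}\Big\{D_j(0)-\sum_{k=1}^n\frac{b_k\,c_{jk}}{k}\Big\}\,\omega(dt).
\end{equation}

\subsection{Choosing the bias-correction weights}

Write $\bin(k;n,p)$ for the binomial probabilities. For weights $b$ of order $n$, define
\[
R_b(p)=\sum_{k=0}^n b_k\bin(k;n,p),\qquad
\cA(b)=\max_{\eps\le p\le1}|R_b(p)|,\qquad
\cV(b)=\max_{\eps\le p\le1}\sum_{k=0}^n b_k^2\bin(k;n,p).
\]
Every polynomial of degree at most $n$ with value $1$ at $p=0$ equals $R_b$ for exactly one $b$. As we show below, $\cA$ controls the bias and $\cV$ controls the variance. Let
\[
\cA_n=\min\{\cA(b): b_0=1,\ \cV(b)\le1\},\qquad \varrho=\frac{1-\sqrt\eps}{1+\sqrt\eps}.
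\]
The minimum defining $\cA_n$ is a finite-dimensional convex program. The \emph{Chebyshev weights} are those for which $R_b$ is proportional to the degree-$n$ Chebyshev polynomial of $[\eps,1]$.

\begin{proposition}\label{prop:I}
\emph{The limit $I(\eps)=-\lim_n n^{-1}\log\cA_n$ exists, and $\cA_n\ge e^{-nI(\eps)}$ for all $n$. Moreover,
\[
\log\frac{1+\eps}{1-\eps}\le I(\eps)\le\log\frac{1+\sqrt\eps}{1-\sqrt\eps}.
\]
For $\eps\ge1/4$ the upper bound is an equality, and the Chebyshev weights satisfy $|b_k|\le1$ and $\cA(b)\le2\varrho^n$. For $\eps\le1/4$, $I(\eps)$ is at most a universal multiple of $\eps$.}
\end{proposition}

Our default weights of order $n$ multiply the optimal polynomial of order $n-\lceil\sqrt n\rceil$ by $(1-p)^{\lceil\sqrt n\rceil}$. By \eqref{eq:product} in Appendix~\ref{app:A}, they satisfy
\begin{equation}\label{eq:default}
\cA(b)\le e^{-nI(\eps)+o(n)},\qquad \cV(b)\le(1-\eps)^{\sqrt n}.
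\end{equation}
The choice $b=(1,0,\dots,0)$ makes no correction and does not require knowledge of $\eps$. It has $\cA(b)=\cV(b)=(1-\eps)^n$.

Put $d_T=\sup_{s,x}|\log(q/q_0)|$ if (T) holds, and $d_T=1$ otherwise. Define $d_C$ in the same way from $r$, $r_0$ and (C). The symbol $\lesssim$ hides constants that depend only on $\eps$ and $\kappa$.

\begin{proposition}\label{prop:cluster}
\emph{Under Assumptions~\ref{a1}--\ref{a3}, conditionally on the cluster's size and latent distribution,
\[
|E\widehat\theta-\theta|\lesssim d_Td_C+n^{8\kappa^2}\cA(b),\qquad
\operatorname{var}(\widehat\theta)\lesssim n^{-1}+n^{8\kappa^2+1}\cV(b).
\]}
\end{proposition}

Thus, if either $q$ or $r$ is correct, there is no incidental parameter bias of any polynomial order in $1/n$.

\begin{remark}[Post-baseline covariates]\label{rem:post}
Let $r$ and $r_0$ depend on the history of time-varying covariates before $s$, and let $q$ use baseline covariates only. In Assumption~\ref{a2}, replace conditional independence by the following condition: given $T$ and the whole covariate path, $C$ has hazard $\gamma_{0i}(s)r_0$ on $[0,\min(T,\tau)]$. Then Proposition~\ref{prop:cluster}, and hence Theorem~\ref{thm:main}(a), holds with $d_T=1$. The recursion never uses participant $j$'s covariate path after $U_j$.
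\end{remark}

\subsection{Fitting the censoring and outcome models}

We split the clusters into two halves by index. For each half and each arm, $q$ and $r$ are fitted on the other half, by any method with values in $[1/\kappa,\kappa]$. Let $d$ be the largest value of $d_Td_C$ over the two arms and the two halves. Our main theorem requires the product rate $d=o_p(M^{-1/2})$. Cluster-stratified Cox regression achieves it under either working model.

\begin{proposition}\label{prop:cox}
\emph{Let Assumptions~\ref{a1}--\ref{a3} hold, with $\|X\|\le1$ and $3\le N\le N_i\le\kappa N$. Suppose that (C) holds in arm $a$ with $r_0=\exp(\beta_C^\top x)$ and $\|\beta_C\|\le\log\kappa$. Suppose also that the smallest eigenvalue of
\[
E\big\{P_i^{(a)}(U<\tau,\Delta=0)\operatorname{cov}_{P_i^{(a)}}(X\mid U=\tau)\big\}
\]
is bounded away from zero. Then the maximizer of the cluster-stratified partial likelihood over $\|\beta\|\le\log\kappa$ gives $d_C=O_p\{(MN)^{-1/2}\}$. The same holds for (T) and $d_T$, with $\Delta=1$ in place of $\Delta=0$.}
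\end{proposition}

Hence $d=o_p(M^{-1/2})$ whenever $N\to\infty$ and, in each arm, one of the two Cox models satisfies these conditions. The fit of the other model need not converge.

\section{Determining the critical cluster size}\label{sec:main}

\subsection{A sharp threshold for statistical inference}

Let $\widehat\theta_i$ be the cross-fitted estimate \eqref{eq:est} with the default weights. Assume that $N\le N_i\le\kappa N$, and take $w_i=1$ or $w_i=N_i/N$. Define
\[
\widehat\Theta^{(a)}=\frac{\sum_{i:A_i=a}w_i\widehat\theta_i}{\sum_{i:A_i=a}w_i},\qquad
\widehat\psi=\widehat\Theta^{(1)}-\widehat\Theta^{(0)},\qquad
\widehat{\mathrm{se}}^2=\sum_{a=0}^1\frac{\sum_{i:A_i=a}w_i^2(\widehat\theta_i-\widehat\Theta^{(a)})^2}{(\sum_{i:A_i=a}w_i)^2}.
\]
The \emph{oracle} $\widetilde\psi$ is the same contrast with $\theta_i^{(A_i)}$ in place of $\widehat\theta_i$. Its asymptotic variance is $\sigma^2/M$, where $\sigma^2=\sum_aE\{w_i^2(\theta_i^{(a)}-\Theta^{(a)})^2\}/[\pi^{(a)}\{E(w_i)\}^2]$. Below, $M\to\infty$, and both $N$ and the data distribution may change with $M$. The quantities $\eps,\kappa,\pi^{(a)}$ and $\omega$ are fixed.

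\begin{theorem}\label{thm:main}
\emph{Let Assumptions~\ref{a1}--\ref{a3} hold, fix $\delta\in(0,1)$, and put
\[
N^*=\frac{\log M}{2I(\eps)}.
\]
\begin{enumerate}
\item[(a)] Suppose that $N\ge(1+\delta)N^*$ and $d=o_p(M^{-1/2})$. For any uniformly bounded functions $\widetilde w_i$ of $(A_i,N_i,W_i)$,
\[
M^{-1/2}\sum_{i=1}^M\widetilde w_i\big(\widehat\theta_i-\theta_i^{(A_i)}\big)\to0\quad\text{in probability}.
\]
In particular, $\widehat\psi-\widetilde\psi=o_p(M^{-1/2})$. If $\sigma^2$ is bounded away from zero, then $(\widehat\psi-\psi)/\widehat{\mathrm{se}}$ converges in distribution to the standard normal.
\item[(b)] Suppose that $N\le(1-\delta)N^*$. There is $\zeta>0$, depending only on $\eps$ and $\delta$, such that for all large $M$,
\[
\inf_{\psi'}\ \sup\ \Pr\big(|\psi'-\psi|\ge M^{-1/2+\zeta}\big)\ge\frac16 .
\]
The infimum is over all estimators. The supremum is over distributions with no covariates and $N_i=N$.
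\end{enumerate}}
\end{theorem}

The distributions in (b) satisfy both working models with known relative risks, so the two parts meet in a common model. Part (a) holds along arbitrary sequences of distributions, so the conclusion is uniform. The first display in (a) also shows that an analysis that adjusts for $W_i$, and is linear in the cluster outcomes with such weights, may treat the $\widehat\theta_i$ as exact. If one uses the uncorrected weights $b=(1,0,\dots,0)$, the same proof gives (a) with $-\log(1-\eps)$ in place of $I(\eps)$.

\subsection{Exact results without covariates}\label{sec:exact}

We now consider $M$ clusters from one arm, each of size $N\ge1$, with no covariates and with target $S=E\{S_i(\tau)\}$. Within a cluster, let $\mathcal D$ be the set of numbers at risk at the observed event times. The Kaplan--Meier estimator is $\prod_{k\in\mathcal D}(1-1/k)$. For weights $b$ of order $N$, its corrected version is
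\begin{equation}\label{eq:km}
\widehat S_b=\prod_{k\in\mathcal D}\Big(1-\frac1k\Big)+\sum_{k\in\mathcal D}m_kb_k,\qquad
m_k=\frac1k\prod_{l\in\mathcal D\setminus\{k\}}\Big(1-\frac1{l-k}\Big).
\end{equation}

\begin{theorem}\label{thm:exact}
\emph{Under Assumptions~\ref{a1}--\ref{a3}, the following hold for all $M,N\ge1$.
\begin{enumerate}
\item[(a)] The largest difference in $S$ between two models with the same observed-data distribution is exactly
\[
(1-\eps)\Big(\frac{1-\sqrt\eps}{1+\sqrt\eps}\Big)^N .
\]
\item[(b)] If $\eps\ge1/4$, the minimax risk satisfies
\[
\frac{1-\eps}{48}\big(M^{-1/2}+\varrho^N\big)\le\inf_{S'}\sup E|S'-S|\le M^{-1/2}+2\varrho^N .
\]
The upper bound is achieved by averaging \eqref{eq:km} over clusters, with the Chebyshev weights.
\item[(c)] The worst-case bias of the average of cluster-specific Kaplan--Meier estimators is exactly $\max_{\eps\le p\le1}(1-\eps/p)(1-p)^N$. This is at least $(1-\eps)^{N+1}/\{e(N+1)\}$.
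\end{enumerate}}
\end{theorem}

By (a), the estimand is not identified at any fixed cluster size, although the ambiguity is small. For $\eps=1/2$ and $N=5$ it is about $7\times10^{-5}$. By (c), the Kaplan--Meier average has threshold $\log M/\{-2\log(1-\eps)\}$, which exceeds $N^*$ for every $\eps$. At $\eps=1/4$ the two thresholds are $1.74\log M$ and $0.46\log M$.

\subsection{Allowing unbounded frailties}\label{sec:tail}

Assumption~\ref{a3} fails for gamma frailties, since some clusters then have almost no one at risk at $\tau$. We replace it by the tail condition
\begin{equation}\label{eq:tail}
\Pr\{H_i(\tau)\le x\}\le Lx^\alpha\qquad(0\le x<1),
\end{equation}
for constants $\alpha>0$ and $L>1$. By the Cauchy--Schwarz and Markov inequalities, gamma frailties for the event and for censoring satisfy \eqref{eq:tail} for some $\alpha$ and $L$, whatever their dependence.

\begin{theorem}\label{thm:tail}
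\emph{In the setting of Section~\ref{sec:exact}, replace Assumption~\ref{a3} by \eqref{eq:tail}. Then, for all $M,N\ge1$ and up to constants depending only on $\alpha$ and $L$,
\[
\inf_{S'}\sup E|S'-S|\asymp M^{-1/2}+\big[N\min\{N,\log(eM)\}\big]^{-\alpha}.
\]}
\end{theorem}

Root-$M$ estimation over this class is therefore possible if and only if $N$ is at least of order $M^{1/(2\alpha)}/\log M$.

\section{Discussion}\label{sec:disc}

Unmeasured cluster-level causes of dropout need not be modeled or assumed away. When every cluster keeps a fixed fraction of participants at risk in expectation, a logarithmic cluster size removes their effect to first order, and no smaller order will do. Theorem~\ref{thm:tail} shows that what matters in practice is the frequency of clusters whose risk sets run out.

Our model does not contain that of \citet{fang}. We allow dependence between the event and censoring processes through the cluster, but require participants to be independent given the cluster, whereas they allow general residual dependence. We also require covariate effects to be shared across clusters in one of the two working models. The method of \citet{balzer} needs no such sharing, and uses much larger clusters.

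Some questions remain open. We have no closed form for $I(\eps)$ when $\eps<1/4$, although we know its order and can express it as a limit of convex programs. Theorem~\ref{thm:tail} does not cover covariates. Finally, the polynomial factors in Proposition~\ref{prop:cluster} are crude, and we have not studied the covariate-adjusted estimator by simulation. The threshold $N^*$ is an asymptotic statement and should not be used as a sample size formula.

\appendix

\section{Proof of Proposition~\ref{prop:I}}\label{app:A}

The appendices use three classical facts from approximation theory \citep[see][]{achieser}.
\begin{enumerate}
\item[(F1)] Let $R$ be a polynomial of degree at most $n$ with $|R|\le1$ on $[x_0,x_1]$. Define $u\ge0$ by $\cosh u=(|z-x_0|+|z-x_1|)/(x_1-x_0)$. Then $|R(z)|\le e^{nu}$ for complex $z$. For real $z$ outside the interval, $|R(z)|\le\cosh(nu)$, with equality for the Chebyshev polynomial.
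\item[(F2)] For $c>1$, the best uniform approximation of $1/(c-x)$ on $[-1,1]$ by polynomials of degree at most $n$ has error $(c-\sqrt{c^2-1})^n/(c^2-1)$.
\item[(F3)] If a continuous function on a compact interval has best approximation error $\mathcal E$ at degree $n$, there are two probability measures on the interval with the same first $n$ moments whose integrals of the function differ by $2\mathcal E$.
\end{enumerate}

Let $b',b''$ be weights of orders $n',n''$. For independent $K'\sim\mathrm{Bin}(n',p)$ and $K''\sim\mathrm{Bin}(n'',p)$, put $b_k=E(b'_{K'}b''_{K''}\mid K'+K''=k)$. This does not depend on $p$, and $R_b=R_{b'}R_{b''}$. By Jensen's inequality,
\begin{equation}\label{eq:product}
\cA(b)\le\cA(b')\cA(b''),\qquad\cV(b)\le\cV(b')\cV(b'').
\end{equation}
Hence $\cA_{n'+n''}\le\cA_{n'}\cA_{n''}$. Fekete's lemma gives the existence of $I(\eps)$ and the bound $\cA_n\ge e^{-nI(\eps)}$.

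Apply (F1) on $[\eps,1]$ at $z=0$, where $e^{-u}=\varrho$. Every $b$ has $\cA(b)\ge1/\cosh(nu)\ge\varrho^n$, which gives the upper bound on $I(\eps)$. For the lower bound take $b_k=(-y)^k$ with $y=(1-\eps)/(1+\eps)$. Then $\cV(b)\le1$ and $R_b(p)=\{1-(1+y)p\}^n$, so $\cA(b)=y^n$.

The Chebyshev weights have $\cA(b)=1/\cosh(nu)\le2\varrho^n$. Let $p_1,\dots,p_n\in(\eps,1)$ be the roots of $R_b$, and put $y_i=1/p_i-1>0$. Then $R_b(p)=\prod_i\{(1-p)-y_ip\}$. So $|b_k|$ is the $k$th elementary symmetric function of the $y_i$ divided by $\binom nk$. By Maclaurin's inequality, $|b_k|\le\bar y^k$, where
\[
\bar y=\frac1n\sum_iy_i=-\frac{R_b'(0)}n-1=\frac{\tanh(nu)}{\sqrt\eps}-1 .
\]
If $\eps\ge1/4$, then $\bar y\le1$. Hence $|b_k|\le1$, $\cV(b)\le1$ and $I(\eps)=-\log\varrho$.

Finally, let $\eps\le1/4$ and $\cV(b)\le1$. The Cauchy--Schwarz inequality with weights $\bin(k;n,\eps)$ gives $|R_b(z)|^2\le[1+|z-\eps|^2/\{\eps(1-\eps)\}]^n$. So $|R_b|\le e^{3n\eps}$ on the disc $|z-\eps|\le2\eps$. In this disc slit along $[\eps,3\eps]$, the harmonic measure $\varpi>0$ of the slit seen from $0$ does not depend on $\eps$. Since $\log|R_b|$ is subharmonic, $0=\log|R_b(0)|\le\varpi\log\cA(b)+3n\eps$. Thus $I(\eps)\le3\eps/\varpi$. \qed

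\section{A sampling identity for product-limit statistics}

Write $g[x_1,\dots,x_m]=\sum_ig(x_i)/\prod_{l\ne i}(x_i-x_l)$ for a divided difference, and $(n)_m=n!/(n-m)!$. To a function $g$ on $\{1,\dots,n\}$ we associate the polynomial
\begin{equation}\label{eq:f}
f(h)=n\sum_{k=1}^ng(k)\bin(k-1;n-1,h).
\end{equation}
Every polynomial of degree at most $n-1$ arises in this way.

\begin{lemma}\label{lem:dd}
\emph{Fix $1\ge h_1>\dots>h_m\ge0$ with $m\le n$, and add $n-m$ independent uniform points on $(0,1)$. Let $k_i$ be the rank of $h_i$ from the bottom among all $n$ points. Then
\[
(n)_m\,E\,g[k_1,\dots,k_m]=f[h_1,\dots,h_m].
\]}
\end{lemma}

\begin{proof}
For $m=1$ this is \eqref{eq:f}. Let $m\ge2$, and let $Z$ be the number of uniform points in $(h_2,h_1)$. Let $Y$ list the numbers of uniform points below $h_2,\dots,h_m$, so that $k_i=m-i+1+Y_i$ for $i\ge2$ and $k_1=k_2+Z+1$. Put
\[
\Phi(z,Y)=g[k_2+z,k_3,\dots,k_m]-g[k_2,k_3,\dots,k_m].
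\]
Then $g[k_1,\dots,k_m]=\Phi(Z+1,Y)/(Z+1)$ and $\Phi(0,Y)=0$. Write $E_s$ for expectation with $s$ uniform points. Comparing multinomial probabilities gives
\[
(n-m+1)(h_1-h_2)\,E_{n-m}\Big\{\frac{\Phi(Z+1,Y)}{Z+1}\Big\}=E_{n-m+1}\{\Phi(Z,Y)\}.
\]
On the right, $(k_2+Z,k_3,\dots,k_m)$ are the ranks when the fixed points are $h_1,h_3,\dots,h_m$. Likewise, $(k_2,\dots,k_m)$ are the ranks when the fixed points are $h_2,\dots,h_m$. By induction, the right side equals $(f[h_1,h_3,\dots,h_m]-f[h_2,h_3,\dots,h_m])/(n)_{m-1}$. Dividing by $h_1-h_2$ completes the proof.
\end{proof}

Now let $O_1,\dots,O_n$ be i.i.d., with $H(s)=\Pr(U\ge s)$ continuous on $[0,t]$, $H(0)=1$ and $\eta=H(t)>0$. Put $k_l=\#\{l':U_{l'}\ge U_l\}$. Let $\phi_0$ be a constant. For $m\ge1$, let $\phi_m(O_1,\dots,O_m)$ be bounded in absolute value by $B^m$ and vanish unless $U_1<\dots<U_m<t$. Define
\begin{align*}
D(z)&=\phi_0+\sum_{m=1}^n\ \sum_{l_1,\dots,l_m}\frac{\phi_m(O_{l_1},\dots,O_{l_m})}{\prod_i(k_{l_i}-z)}=\phi_0+\sum_{k=1}^n\frac{c_k}{k-z},\\
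G(z)&=\phi_0+\sum_{m\ge1}E\,\frac{\phi_m(O_1,\dots,O_m)}{\prod_i\{H(U_i)-z\}}.
\end{align*}
On $\{U<t\}$, the variable $H(U)$ has Lebesgue measure on $(\eta,1)$ as its sub-distribution. So the series converges absolutely off $[\eta,1]$, is analytic there, and satisfies
\begin{equation}\label{eq:Gbound}
|G(z)-\phi_0|\le\exp\Big(B\int_\eta^1\frac{dh}{|h-z|}\Big)-1 .
\end{equation}

\begin{lemma}\label{lem:contour}
\emph{Take a positively oriented contour that encloses $[\eta,1]$ and leaves $0$ outside. For any $g$, with $f$ as in \eqref{eq:f}, and any weights $b$ of order $n$,
\begin{align}
E\sum_kc_kg(k)&=-\frac1{2\pi\mathrm i}\oint f(z)\{G(z)-\phi_0\}\,dz,\label{eq:c1}\\
E\Big\{D(0)-\sum_k\frac{b_kc_k}k\Big\}&=G(0)+\frac1{2\pi\mathrm i}\oint\frac{R_b(z)}z\{G(z)-\phi_0\}\,dz.\label{eq:c2}
\end{align}}
\end{lemma}

\begin{proof}
By partial fractions, $\sum_kc_kg(k)=\sum_m\sum_{l_1,\dots,l_m}\phi_m\,(-1)^{m-1}g[k_{l_1},\dots,k_{l_m}]$. Condition on the $m$ selected observations and apply Lemma~\ref{lem:dd} with $h_i=H(U_{l_i})$. There are $(n)_m$ selections, so the expectation is
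\[
\sum_mE\big\{\phi_m\,(-1)^{m-1}f[H(U_1),\dots,H(U_m)]\big\}.
\]
The sum may be extended to all $m\ge1$, because $f$ has degree below $n$. Cauchy's formula gives $(-1)^{m-1}f[h_1,\dots,h_m]=-(2\pi\mathrm i)^{-1}\oint f(z)\prod_i(h_i-z)^{-1}dz$, and \eqref{eq:c1} follows.

For \eqref{eq:c2}, take $g(k)=(1-b_k)/k$. Since $n\,\bin(k-1;n-1,h)=(k/h)\bin(k;n,h)$ and $b_0=1$, we get $f(h)=\{1-R_b(h)\}/h$. Also $G(z)-\phi_0=O(1/z)$ at infinity. The residue theorem outside the contour therefore gives $-(2\pi\mathrm i)^{-1}\oint\{G(z)-\phi_0\}z^{-1}dz=G(0)-\phi_0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:cluster}}

By Minkowski's inequality it suffices to treat a fixed $t$. In the $\ell_1$ operator norm, $\|a_{jl}\|\le B:=2\kappa^2$ and $\|J_j\|\le1$. Condition on $O_j$ and expand the matrix product. Then $D_j$ has the form $D$ above. Here $\phi_m$ is $(1,1)$ times the time-ordered product of $m$ matrices $a_{jl}$, with $J_j$ inserted in its place if $U_j<t$, applied to $(1,0)^\top$. Let $G_j$ be the corresponding function $G$.

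\medskip\noindent\emph{Step 1: double robustness of $G_j(0)$.} Put $Y(s)=\ind(U\ge s)$ and
\[
\bar\lambda(s\mid x)=\frac{q(s,x)}{H(s)}E\Big\{\frac{\lambda(s\mid X)Y(s)}{q(s,X)}\Big\},\qquad
\bar\gamma(s\mid x)=\frac{r(s,x)}{H(s)}E\Big\{\frac{\gamma(s\mid X)Y(s)}{r(s,X)}\Big\}.
\]
Both have integral at most $\kappa^2\log(1/\eps)$ over $[0,\tau]$. Let $\bar S,\bar K$ be their survival functions, and let $S,K$ be those of $\lambda,\gamma$. In this step all are evaluated at $x=X_j$.

The series $G_j(0)$ is the Peano series for $v_1(t)+v_2(t)$, where $v(0)=(1,0)^\top$,
\[
v_1'=\bar\gamma v_1,\qquad v_2'=-\bar\gamma v_1-\bar\lambda v_2,
\]
and $v$ is multiplied by $J_j$ at $U_j$ if $U_j<t$. Let $N_j^C$ be the censoring counting process. Solving the system gives
\[
G_j(0)=\frac{Y_j(t)}{\bar K(t)}+\int_{(0,t)}\frac{\bar S(t)}{\bar S(s)}\,\frac{dN_j^C(s)-Y_j(s)\bar\gamma(s)\,ds}{\bar K(s)} .
\]
Put $\rho=K/\bar K$, so that $\rho'=\rho(\bar\gamma-\gamma)$. Taking expectations and integrating by parts,
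\begin{align*}
E\{G_j(0)\mid X_j\}&=S(t)\rho(t)-\int_0^t\frac{\bar S(t)}{\bar S(s)}S(s)\,d\rho(s)\\
&=S(t)+\int_0^t\frac{\bar S(t)}{\bar S(s)}\{\rho(s)-1\}\,S(s)\{\bar\lambda(s)-\lambda(s)\}\,ds .
\end{align*}
We always have $|\rho-1|\lesssim1$ and $\int_0^tS|\bar\lambda-\lambda|\lesssim1$. Under (C), $\bar\gamma$ and $\gamma$ agree up to a factor in $[e^{-2d_C},e^{2d_C}]$, so $|\rho-1|\lesssim d_C$. Under (T), $\bar\lambda$ and $\lambda$ agree up to a factor in $[e^{-2d_T},e^{2d_T}]$, so $\int_0^tS|\bar\lambda-\lambda|\lesssim d_T$. Hence $|EG_j(0)-\theta|\lesssim d_Td_C$.

In the setting of Remark~\ref{rem:post}, define $\bar\lambda$ and $\bar\gamma$ by the same formulas from the observed intensities. Condition on $T_j$ and the covariate path. The conditional mean of $G_j(0)$ is
\[
\ind(T_j\ge t)\rho(t)-\int_0^{\min(t,T_j)}\frac{\bar S(t)}{\bar S(s)}\,d\rho(s).
\]
Since $\rho(0)=1$ and $\rho$ has total variation $\lesssim d_C$, the bias is $\lesssim d_C$. The remaining steps do not change.

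\medskip\noindent\emph{Step 2: bias.} In \eqref{eq:c2}, take the contour of points at distance $\vartheta=\eps/(2n^2)$ from $[\eps,1]$. It has bounded length, and $|z|\ge\eps/2$ on it. In (F1) we have $\cosh u\le1+2\vartheta/(1-\eps)$, so $nu\lesssim1$ and $|R_b(z)|\lesssim\cA(b)$. Moreover, $\int_\eps^1dh/|h-z|\le2+2\log(2/\vartheta)$, so \eqref{eq:Gbound} is $\lesssim n^{4B}$. The contour integral is thus $\lesssim n^{4B}\cA(b)$. With Step 1, this proves the bias bound.

\medskip\noindent\emph{Step 3: variance of the correction.} We have
\[
|c_{jk}|\le B\prod_{1\le l\le n,\ l\ne k}\Big(1+\frac B{|l-k|}\Big)\le B(en)^{2B}.
\]
Also $c_{jk}=0$ unless $k>Z$, where $Z\sim\mathrm{Bin}(n,\eta)$ counts the other participants at risk at $t$. Now
\[
\Pr(Z<k)=\int_\eta^1\frac kh\,\bin(k;n,h)\,dh\le\frac n\eps\int_\eps^1\bin(k;n,h)\,dh .
\]
By the Cauchy--Schwarz inequality,
\[
E\Big(\sum_k\frac{b_kc_{jk}}k\Big)^2\lesssim n^{4B}\sum_{k\ge1}b_k^2\Pr(Z<k)\lesssim n^{4B+1}\cV(b).
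\]
The same bound holds for the average over $j$.

\medskip\noindent\emph{Step 4: variance of $(n+1)^{-1}\sum_jD_j(0)$.} We always have $|D_j(0)|\le\prod_{k\le n}(1+B/k)\le(en)^B$, so we may assume $n\ge4/\eps$. Replace one participant by an independent copy. Except on an event of probability at most $e^{-\eps n/8}$, at least $\eps n/2$ of the $n$ unchanged participants are at risk at $\tau$.

Outside that event, all counts $k_l$ are at least $\eps n/4$, and every partial product has norm $\lesssim1$. For an unchanged participant $j$, the replacement removes at most one factor and inserts at most one, each within $O(1/n)$ of the identity. It changes each other factor by $O(n^{-2})$. By telescoping, $D_j(0)$ changes by $O(1/n)$. The replaced participant's own term is $O(1)$, so the average changes by $O(1/n)$. The Efron--Stein inequality bounds the variance by a constant times $n(n^{-2}+n^{2B}e^{-\eps n/8})\lesssim1/n$. \qed

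\section{Proof of Proposition~\ref{prop:cox}}

Let $\ell(\beta)$ be the stratified log partial likelihood for censoring before $\tau$, in the given arm and half. Its score at $\beta_C$ is a sum of martingale integrals with integrands bounded by $2$. Hence $E\|\nabla\ell(\beta_C)\|^2\le4\kappa MN$.

The matrix $-\nabla^2\ell(\beta)$ is a sum, over censoring times, of weighted covariance matrices of $X$ in the cluster's risk set. For $\|\beta\|\le\log\kappa$, each member of the risk set has weight at least $\kappa^{-2}/N_i$. Keeping only those still at risk at $\tau$ gives $-\nabla^2\ell(\beta)\succeq\frac12\kappa^{-4}N\sum_iZ_i$, where the sum is over the clusters used and
\[
Z_i=N_i^{-3}\sum_{m,j,l}\ind(U_{im}<\tau,\Delta_{im}=0)\,\ind(U_{ij}=U_{il}=\tau)\,(X_{ij}-X_{il})(X_{ij}-X_{il})^\top .
\]
The $Z_i$ are bounded and independent. Within the arm, $EZ_i$ dominates $4\eps^2/9$ times the matrix in the proposition. By Chebyshev's inequality there is $c>0$ such that, with probability tending to one, $-\nabla^2\ell\succeq cMN\,\mathrm{Id}$ on the whole ball. Then $\ell(\widehat\beta)\ge\ell(\beta_C)$ implies
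\[
d_C\le\|\widehat\beta-\beta_C\|\le\frac{2\|\nabla\ell(\beta_C)\|}{cMN}=O_p\{(MN)^{-1/2}\}.
\]
The proof for (T) is the same. \qed

\section{Proof of Theorem~\ref{thm:main}}

Write $I=I(\eps)$.

\medskip\noindent\emph{Part (a).} Consider one half of the clusters. Condition on its cluster-level variables, observed and latent, and on all the data in the other half. The errors $\widehat\theta_i-\theta_i^{(A_i)}$ are then independent. By Proposition~\ref{prop:cluster} and \eqref{eq:default}, their means are $\lesssim d+e^{-NI+o(N)}$ and their variances are $o(1)$, uniformly in $i$. Since $M^{1/2}\le e^{NI/(1+\delta)}$, the means are $o_p(M^{-1/2})$. Chebyshev's inequality, applied to each half, proves the first display. Markov's inequality likewise gives $M^{-1}\sum_i(\widehat\theta_i-\theta_i^{(A_i)})^2\to0$ in probability.

Since $1\le w_i\le\kappa$, it follows that $\widehat\psi-\widetilde\psi=o_p(M^{-1/2})$ and $M\,\widehat{\mathrm{se}}^2-\sigma^2\to0$ in probability. Finally,
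\[
\widetilde\psi-\psi=\frac1M\sum_{i=1}^M\frac{(2A_i-1)\,w_i\,(\theta_i^{(A_i)}-\Theta^{(A_i)})}{\pi^{(A_i)}E(w_i)}+o_p(M^{-1/2}).
\]
The summands are bounded and i.i.d., with mean zero and variance $\sigma^2$. Lyapunov's theorem gives the normal limit.

\medskip\noindent\emph{Part (b), Step 1: no weights are good enough.} Let $I_0=-\log(1-\eps)$, and let $b$ have order $N$. Multiply $R_b$ by $(1-p)^{n'}$, where $n'=\lceil\log\max\{\cV(b),1\}/I_0\rceil$. By \eqref{eq:product}, the resulting weights have $\cV\le1$. Therefore
\[
\cA(b)\ge\cA_{N+n'}\ge e^{-I(N+1)}\max\{\cV(b),1\}^{-I/I_0}.
\]
Put $\zeta_0=\delta/(2+4I/I_0)$. We have $e^{-IN}\ge M^{-1/2+\delta/2}$. Separating the cases $\cV(b)\ge M^{2\zeta_0}$ and $\cV(b)<M^{2\zeta_0}$ gives
\begin{equation}\label{eq:nob}
\cA(b)+\{\cV(b)/M\}^{1/2}\ge e^{-I}M^{-1/2+\zeta_0}.
\end{equation}

Let $\eps'=\eps+(1-\eps)/(2N^2)$, and define $\cA',\cV'$ as maxima over $[\eps',1]$. For $p\in[\eps,\eps']$, (F1) applies with $\cosh u\le1+2/N^2$, so $\cA(b)\le\cosh(2)\cA'(b)\le4\cA'(b)$. For such $p$ we also have
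\[
\frac{\bin(k;N,p)}{\bin(k;N,\eps')}\le\Big(\frac{1-\eps}{1-\eps'}\Big)^N\le2,
\]
so $\cV(b)\le2\cV'(b)$. By \eqref{eq:nob},
\[
\mathcal R:=\inf_{b:\,b_0=1}\big[\cA'(b)+\{\cV'(b)/M\}^{1/2}\big]\ge\tfrac14e^{-I}M^{-1/2+\zeta_0}.
\]

\medskip\noindent\emph{Step 2: duality.} Let $\nu$ be a signed measure on $[\eps',1]$ with total variation $\|\nu\|\le1$, and let $\mu$ be a probability measure there. Put $\nu_k=\int\bin(k;N,p)\,d\nu$, and define $\mu_k$ likewise. The vectors $(\nu_k,\mu_k)_{k=0}^N$ form a compact convex set. The function
\[
\Psi(b;\nu,\mu)=\sum_k\nu_kb_k+M^{-1/2}\Big(\sum_k\mu_kb_k^2\Big)^{1/2}
\]
is continuous, convex in $b$ and concave in these vectors. Its maximum over $(\nu,\mu)$ is $\cA'(b)+\{\cV'(b)/M\}^{1/2}$. By the minimax theorem \citep{sion}, some $(\nu,\mu)$ satisfies $\Psi(b;\nu,\mu)\ge\mathcal R$ for every $b$ with $b_0=1$.

Taking $b_k\equiv1$ gives the first inequality below. Letting $(b_1,\dots,b_N)$ tend to infinity along rays shows that $\nu_k=0$ whenever $k\ge1$ and $\mu_k=0$. The ray $b_k\propto-\nu_k/\mu_k$ then gives the second inequality:
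\begin{equation}\label{eq:dual}
\nu([\eps',1])\ge\mathcal R-M^{-1/2},\qquad\sum_{k\ge1}\frac{\nu_k^2}{\mu_k}\le\frac1M .
\end{equation}

\medskip\noindent\emph{Step 3: two populations.} Fix the control arm. Let $F_0=1-\eps/\eps'\ge(1-\eps)/(2N^2)$, and define the probability measure $\bar\mu=\{|\nu|+(2-\|\nu\|)\mu\}/2$. We define two populations $\Pi_\pm$ of treated early-dropout clusters. On $\{F=F_0\}$ the parameter $p$ has measure $\bar\mu/2\pm\nu/8$, and on $\{F=0\}$ it has measure $\bar\mu/2\mp\nu/8$. Each of these measures is at least $\bar\mu/4\ge\mu/8$. Assumption~\ref{a3} holds because $p(1-F)\ge\eps$.

Given the number $k$ of participants who do not drop out and the number $j$ of events, the rest of a cluster's data has a distribution free of $(p,F)$. The probabilities of $(k,j)$ under $\Pi_+$ and $\Pi_-$ differ by
\[
\tfrac14\nu_k\{\bin(j;k,F_0)-\bin(j;k,0)\},
\]
which vanishes for $k=0$. Each probability is at least $\frac18\mu_k\{\bin(j;k,F_0)+\bin(j;k,0)\}$. So the $\chi^2$ divergence for one cluster is at most $\sum_{k\ge1}\nu_k^2/\mu_k\le1/M$.

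For the whole trial, the divergence is at most $e-1$, and the total variation distance is at most $\sqrt{e-1}/2<2/3$. The two values of $\psi$ differ by $c_\omega F_0\,\nu([\eps',1])/4$. By \eqref{eq:dual} and $N\le N^*$, this exceeds $2M^{-1/2+\zeta_0/2}$ for large $M$. Le Cam's two-point argument gives the result with $\zeta=\zeta_0/2$. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\emph{A mixture representation.} Fix a cluster with $\eta=H(\tau)>0$. Apply Lemma~\ref{lem:contour} with $n=N$, $t=\tau$, $\phi_0=1$ and $\phi_m=\prod_i(-\Delta_i)$ on ordered tuples. Then
\[
D(z)=\prod_{k\in\mathcal D}\Big(1-\frac1{k-z}\Big),\qquad G(z)=\exp\Big(-\int_\eta^1\frac{\xi(h)}{h-z}\,dh\Big),
\]
where $\xi(h)=\Pr\{\Delta=1\mid H(U)=h\}\in[0,1]$. In particular, $G(0)=S_i(\tau)$ and $c_k=-km_k$ for $k\in\mathcal D$. Every factor in $m_k$ is nonnegative, because $l-k$ is a nonzero integer. So $m_k\ge0$ and $\sum_km_k=1-D(0)\le1$.

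We use the Markov--Krein representation \citep{kerov}, whose proof here is short. For $\operatorname{Im}z>0$, the argument of $G(z)/(\eta-z)$ is
\[
\int_\eta^\infty\{1-\xi(h)\ind(h\le1)\}\operatorname{Im}\frac1{h-z}\,dh\in(0,\pi).
\]
This function is also analytic off $[\eta,1]$, real on the rest of the real line, and asymptotic to $-1/z$. By Nevanlinna's theorem, it is the Stieltjes transform of a probability measure $\mu$ on $[\eta,1]$. Thus $G(z)=\int(\eta-z)/(p-z)\,\mu(dp)$, and \eqref{eq:c1} becomes
\begin{equation}\label{eq:mk}
S_i(\tau)=\int\frac\eta p\,\mu(dp),\qquad E\sum_kc_kg(k)=-\int(p-\eta)f(p)\,\mu(dp).
\end{equation}
Taking $g(k)=(1-b_k)/k$ gives the exact bias of \eqref{eq:km}:
\begin{equation}\label{eq:bias}
E\widehat S_b-S_i(\tau)=\int\Big(1-\frac\eta p\Big)R_b(p)\,\mu(dp).
\end{equation}

\medskip\noindent\emph{Part (a).} Let $Q$ be the best uniform approximation to $\eps/p$ on $[\eps,1]$ of degree at most $N$. By (F2), its error is $\mathcal E=(1-\eps)\varrho^N/2$. Choose $g$ so that $f(p)=\{Q(\eps)-Q(p)\}/(p-\eps)$. By \eqref{eq:mk}, the statistic $Q(\eps)+\sum_kc_kg(k)$ has bias
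\[
\int\{Q(\eps)-(p-\eta)f(p)-\eta/p\}\,\mu(dp).
\]
The integrand is affine in $\eta\in[\eps,p]$. It equals $Q(p)-\eps/p$ at $\eta=\eps$, and $Q(\eps)-1$ at $\eta=p$. So the bias is at most $\mathcal E$ in absolute value in every cluster. Two models with the same observed-data distribution therefore differ in $S$ by at most $2\mathcal E$.

Conversely, take early-dropout clusters with $F=1-\eps/p$, so that $S_i(\tau)=\eps/p$. The numbers who drop out, fail and survive are multinomial with probabilities $(1-p,p-\eps,\eps)$. The observed-data distribution thus depends only on the first $N$ moments of $p$. By (F3), the difference $2\mathcal E$ is attained.

\medskip\noindent\emph{Part (b).} With the Chebyshev weights, $\widehat S_b=1-\sum_km_k(1-b_k)$ lies in $[-1,1]$, so its variance is at most $1$. By \eqref{eq:bias}, its bias is at most $2\varrho^N$. This proves the upper bound.

Part (a) gives the lower bound $(1-\eps)\varrho^N/2$. Next take $p=1$ and $F\in\{0,1-\eps\}$, and compare $\Pr(F=0)=1/2$ with $\Pr(F=0)=(1+M^{-1/2})/2$. The $\chi^2$ divergence per cluster is at most $1/M$. As in the proof of Theorem~\ref{thm:main}(b), the risk is at least $(1-\eps)M^{-1/2}/24$. Averaging the two lower bounds gives the claim.

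\medskip\noindent\emph{Part (c).} Take $R_b(p)=(1-p)^N$ in \eqref{eq:bias}. This bounds the bias by the stated maximum. An early-dropout cluster with $F=1-\eps/p$ attains the value at $p$. For the last claim, put $p=\eps+(1-\eps)/(N+1)$. \qed

\section{Proof of Theorem~\ref{thm:tail}}

Constants in this section depend only on $\alpha$ and $L$. Put $\ell=\min\{N,\lceil\log(eM)\rceil\}$.

\medskip\noindent\emph{Upper bound.} Fix an integer $s>\alpha$ and a small constant $c_0\le1/(2s)$. Let $k=\max(1,\lfloor c_0\ell\rfloor)$ and $m=s(k-1)\le N/2$. The polynomial
\[
Q(x)=\prod_{j=1}^{k-1}\Big\{1-\frac x{\sin^2(j\pi/k)}\Big\}^s
\]
has degree $m$ and satisfies $Q(\sin^2u)=\{\sin(ku)/(k\sin u)\}^{2s}$. So $0\le Q(x)\le\min\{1,(k^2x)^{-s}\}$ on $[0,1]$. By (F1), $|Q(x)|\le(4x)^m$ for $x>1$, and $Q(-1)\le6^m$.

Define $b$ by $R_b(p)=Q(x)(1-p)^{N-m}$, where $x=Np/\{(8s+2)k\}$. For $x>1$,
\[
|R_b(p)|\le e^{4skx}e^{-Np/2}=e^{-kx}\lesssim(k^2x)^{-s}.
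\]
Hence $|R_b(p)|\lesssim\min\{1,(Nkp)^{-s}\}$ on $[0,1]$. By \eqref{eq:bias} and \eqref{eq:tail}, the average of $\widehat S_b$ has bias
\[
\lesssim E\min[1,\{NkH_i(\tau)\}^{-s}]\lesssim(Nk)^{-\alpha}.
\]

To bound the weights, let $x_1,\dots,x_m$ be the roots of $Q$. Let $p_i=(8s+2)kx_i/N$ and $y_i=1/p_i-1$. Then $\sum_jb_j\binom Njw^j=\prod_i(1-y_iw)$, so $b_j=0$ for $j>m$. Taking $w=k/N$ gives, for $1\le j\le m$,
\[
|b_j|\,s^{-m}\le|b_j|\binom Nj\Big(\frac kN\Big)^j\le\prod_i\Big(2+\frac1{x_i}\Big)\le2^mQ(-1)\le12^m .
\]
The correction in \eqref{eq:km} is therefore at most $(12s)^m$ in absolute value. It vanishes unless fewer than $m$ participants are at risk at $\tau$. That event has probability at most $2^mE\{1-H_i(\tau)/2\}^N\lesssim2^mN^{-\alpha}$.

For $c_0$ small enough, $2^m(12s)^{2m}k^\alpha\lesssim M^{1/2}$. The variance of the average is then
\[
\lesssim M^{-1}+M^{-1/2}(Nk)^{-\alpha}\le\{M^{-1/2}+(Nk)^{-\alpha}\}^2 .
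\]
Since $k\asymp\ell$, this proves the upper bound.

\medskip\noindent\emph{Lower bound.} The term $M^{-1/2}$ follows as in Appendix~\ref{app:exact}, with $F\in\{0,1-L^{-1/\alpha}\}$.

For the other term, let $p_0=1/(120N\ell)$. Let $\nu$ be the signed measure of Lagrange weights that extrapolates to $0$ from the $\ell+1$ Chebyshev extreme points of $[p_0,(\ell^2+1)p_0]$. It has total mass $1$, and its moments of orders $1,\dots,\ell$ vanish. Its weights alternate in sign, so $\|\nu\|$ is the absolute value of the Chebyshev polynomial at $0$. By (F1), $1\le\|\nu\|\le\cosh2<4$.

Put $\nu_j=\int\bin(j;N,p)\,d\nu$, and use $\bin(j;N,p)=\sum_{l\ge j}(-1)^{l-j}\binom Nl\binom ljp^l$. This gives
\[
\sum_{j\ge1}|\nu_j|\le4\sum_{\ell<l\le N}\binom Nl\{2(\ell^2+1)p_0\}^l\le4\sum_{\ell<l\le N}(4e)^{-l}\le\frac1{eM}.
\]
The last step holds because the sum is empty if $\ell=N$, and is at most $e^{-\ell}$ otherwise.

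We define two populations $\Pi_\pm$ of early-dropout clusters. With probability $1-w_0$, where $w_0=(p_0/2)^\alpha$, set $(p,F)=(1,0)$. Otherwise draw $p$ from $|\nu|/\|\nu\|$, and set $F=1/2$ if $\nu(\{p\})$ has sign $\pm$ and $F=0$ if not. Both populations satisfy \eqref{eq:tail}, because $H_i(\tau)\ge p_0/2$ always and $H_i(\tau)=1$ with probability at least $1-w_0$.

Their values of $S$ differ by $w_0/(2\|\nu\|)\ge w_0/8$. When every participant drops out, the data carry no information on $F$. So the total variation distance for one cluster is at most $\sum_{j\ge1}|\nu_j|$, and for $M$ clusters it is at most $1/e$. Le Cam's argument gives a risk $\gtrsim w_0\asymp(N\ell)^{-\alpha}$. \qed

\end{document}
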